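# Size-independent GHZ fidelity for $N$ pairwise coupled qubits in independent bosonic baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generation of Greenberger–Horne–Zeilinger (GHZ) states of $N$ qubits with controllable pairwise couplings of strength at most $g$. Each qubit has its own zero-temperature bath, which causes decay at rate $\gamma$ and dephasing at rate $\gamma_0$. We construct a protocol whose fidelity is at least $e^{-\varepsilon}-o(1)$ as $N\to\infty$ at fixed rates, where $\varepsilon=(\frac12\gamma\ln2+\gamma_0)/g$. Its duration is of the optimal order $\ln N/(gN)$. We also prove that every protocol has infidelity at least $\varepsilon(1-9N^{-1/2}-40\varepsilon)$. Thus $\varepsilon$ is, to first order, the exact minimal error for a large GHZ state. If the baths can also excite the qubits, no protocol keeps a fixed fidelity above $1/2$ as $N\to\infty$.

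## 1 Introduction

Multipartite entanglement is a resource for metrology, communication and error correction, and the state

$$|GHZ\rangle=\tfrac1{\sqrt2}\left(|0\rangle^{\otimes N}+|1\rangle^{\otimes N}\right)$$

is a standard test of a device's ability to produce it. A fidelity above $1/2$ certifies that all $N$ qubits are genuinely entangled.

The test is demanding because one decay or dephasing event on any qubit destroys the superposition. The finished state decoheres at a rate proportional to $N$, and one expects the error of its preparation to grow with $N$ too.

Galiautdinov and Martinis [1] showed how to generate this state for three pairwise coupled Josephson qubits. Spilla, Migliore, Scala and Napoli [2] shortened the single-qubit steps of that scheme and coupled each qubit to an independent bosonic bath at zero temperature. They found fidelities above $0.9$ for realistic rates. For general $N$, the first-order error of the corresponding one-axis twisting scheme [3] is proportional to $N$. The same holds for trees of two-qubit gates, even when each qubit is left in its ground state for as long as possible [4].

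Collective squeezing permits much faster schemes [5–7]. Recently Shou, Mooney, Upadhyaya and Gorshkov [8] proved that an isolated system can reach fidelity $1-o(1)$ in a time of order $\ln N/(gN)$, matching the lower bound of [6]. With baths, their protocol still has a first-order error proportional to $\ln N$. Since its duration is already of optimal order, more speed cannot remove this growth.

In this paper we remove it by other means. Our protocol keeps almost all qubits close to their ground states, except during a final interval of order $1/(gN)$. In that interval it entangles them at asymptotically the largest rate the couplings allow. The error stays bounded as $N\to\infty$, and we prove that its leading coefficient is optimal. To our knowledge neither statement was known.

Section 2 gives the model and recalls the earlier protocols. Section 3 introduces our elementary operations. Section 4 follows the three steps of the protocol in the presence of the baths, and section 5 bounds the performance of arbitrary protocols. The results are collected in section 6. Three appendices prove the technical estimates.

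## 2 Earlier entangling protocols

Let $|0\rangle$ be the ground state of a qubit, with $\sigma_z|0\rangle=|0\rangle$, and let $a_j=|0\rangle_j\langle1|$. In the rotating frame we consider, for $N\ge2$,

$$H(t)=\sum_j\mathbf h_j(t)\cdot\boldsymbol\sigma^j+\sum_{j<k}\boldsymbol\sigma^j\cdot J_{jk}(t)\,\boldsymbol\sigma^k,\qquad \|J_{jk}(t)\|\le\frac g2. \tag{1}$$

Here $J_{jk}$ is a real $3\times3$ matrix and $\|J_{jk}\|$ is its largest singular value. The controls are piecewise continuous, and finitely many instantaneous single-qubit rotations are allowed.

Up to a constant in the normalization, this is the control model of [6, 8]. The coupling of [1, 2] is the case $J_{jk}=\frac12\mathrm{diag}(g,g,\tilde g)$ with $|\tilde g|\le g$. The class (1) also contains terms that create pairs of excitations, which in Josephson circuits are obtained by modulating a coupler [9].

The baths are described by

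$$\dot\rho=-i[H,\rho]+\mathcal D\rho,\qquad \mathcal D=\sum_j\left(\gamma\,\mathcal D[a_j]+\gamma_0\,\mathcal D[\sigma_z^j]\right), \tag{2}$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. This is the local form of the Born–Markov equation, whereas [2] uses the dressed-state form. It is appropriate when the bath spectrum is flat over the level shifts produced by $H$, and we take it as our model.

A *protocol* starts from $|0\rangle^{\otimes N}$ and evolves under (2) for a time $T$. We define

$$F=\langle GHZ|\rho(T)|GHZ\rangle,\qquad \varepsilon=\frac1g\left(\frac{\ln2}{2}\,\gamma+\gamma_0\right). \tag{3}$$

The schemes of [1–3] rotate every qubit to the equator and then let the qubits interact for a time of order $1/g$. Their first-order error is therefore of order $N\varepsilon$.

The scheme of [8] uses two registers, each of size proportional to $N$. Following [6], it amplifies the value of one qubit into the collective spin of the first register. It writes this value into the second register $B$ by a composite pulse, undoes the amplification, and copies the value back.

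While the amplification is undone, $B$ waits for a time $t$ of order $\ln N/(gN)$. Under (2), the coherence between its all-zero and all-one states is then multiplied by

$$e^{-(\gamma/2+2\gamma_0)|B|t}=N^{-\Theta(\varepsilon)},$$

which tends to zero for every fixed $\varepsilon>0$.

We borrow this cycle of amplifying, writing and undoing. We run it only at small amplitude, and only to grow a GHZ seed on a vanishing fraction of the qubits. A different step then produces the full state.

## 3 Collective rotations and twisting

Fix a parameter $\Lambda$ with $\ln N\le\Lambda\le N^{1/9}$, and put $L=\Lambda^{1/8}$. Then $N^{-1/8}\le L^{-9}$. In sections 3 and 4, $N$ is assumed larger than an absolute constant. The letter $C$ denotes absolute constants.

Reserve $M_*=\lfloor N^{7/8}\rfloor$ qubits for the seed. The other qubits form a register $A$, with collective spin $\mathbf S=\frac12\sum_{j\in A}\boldsymbol\sigma^j$ and $S=|A|/2\ge N/4$. Its ground state is $|\mathbf 0\rangle$ and its excitation number is $n=S-S_z$. Define

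$$G=\frac{S_xS_y+S_yS_x}{2S},\qquad U_s=e^{-isG},\qquad R(\theta)=e^{-i\theta S_y}.$$

We use three Hamiltonians, all of the form (1).

* **Twisting.** The two-axis twisting Hamiltonian [10] $H=\pm2gS\,G=\pm\frac g2\sum_{j<k\in A}(\sigma_x^j\sigma_y^k+\sigma_y^j\sigma_x^k)$ implements $U_s$ in time $|s|/(2gS)$.
* **Controlled rotation.** Suppose $M$ seed qubits all have $\sigma_z=\zeta$, where $\zeta=\pm1$. Then $H=\pm gS_y\sum_{\rm seed}\sigma_z^j$ implements $R(\zeta\theta)$ in time $|\theta|/(gM)$.
* **Writing.** For a set $B$ of reserved qubits, $H=\pm gS_x\sum_{j\in B}\sigma_z^j$ rotates each qubit of $B$ by an angle proportional to $S_x$.

For a vector $\phi$ in the symmetric subspace of $A$, write $|\phi|_k=\|(n+1)^{k/2}\phi\|$ for $k=1,2,3$. For a unit vector, let $\Delta(\phi)$ be the sum of the variances of $S_x,S_y,S_z$. Appendix A proves the following estimates, in which $s\ge0$ in (5) and $\alpha\ge1$ in (7):

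$$|U_s\phi|_k\le Ce^{k|s|}|\phi|_k, \tag{4}$$

$$\|(U_s^\dagger S_xU_s-e^sS_x)\phi\|+\|(U_sS_yU_s^\dagger-e^sS_y)\phi\|\le CS^{-1/2}e^{3s}|\phi|_3, \tag{5}$$

$$\big\|[n-S(1-\cos\theta)]R(\theta)U_s|\mathbf 0\rangle\big\|\le C\left(e^{2|s|}+\sqrt S\,|\sin\theta|\,e^{|s|}\right), \tag{6}$$

$$\big|R(\theta)|\mathbf 0\rangle\big|_k\le C\alpha^k\quad\text{for }|\theta|\le\alpha/\sqrt S, \tag{7}$$

$$\Delta(U_s\phi)\le e^{2|s|}\Delta(\phi). \tag{8}$$

In particular, (6) gives $\|nR(\theta)U_s|\mathbf 0\rangle\|\le C(e^{2|s|}+S\theta^2)$.

We also need a composite pulse, constructed in appendix B. Let $|e_+\rangle=|0\rangle$ and $|e_-\rangle=|1\rangle$. For every odd $d$ there is a product $Q(\Phi)$ of $2d$ factors $e^{\pm i\Phi\sigma_z/2}$ and fixed single-qubit unitaries such that

$$\big\|Q(\Phi)|0\rangle-|e_\zeta\rangle\big\|\le\sqrt2\,|\cos\Phi|^{d/2}\quad\text{whenever }\zeta\sin\Phi>0. \tag{9}$$

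## 4 Master equation analysis of the protocol

We first reduce the open-system problem to estimates on vectors. For real $c_j(t)$ we have $\mathcal D[\sigma_z^j-c_j]=\mathcal D[\sigma_z^j]$. Set

$$K(t)=\sum_j\left[\gamma\,a_j^\dagger a_j+\gamma_0(\sigma_z^j-c_j(t))^2\right]\ge0.$$

Let $\phi(t)$ solve $\dot\phi=(-iH-K/2)\phi$ from the initial state. The expansion of (2) in quantum jumps is a sum of positive operators, and its first term is $|\phi\rangle\langle\phi|$. Hence $\sqrt F\ge|\langle GHZ|\phi(T)\rangle|$.

We compare $\phi$ with a piecewise smooth *reference path* of unit vectors $\xi(t)$, running from $|0\rangle^{\otimes N}$ to $|GHZ\rangle$. Instantaneous rotations act on $\xi$ exactly, and we allow it finitely many further discontinuities. Its *defect* $D$ is $\int\|\dot\xi+iH\xi\|dt$ plus the norms of these further discontinuities.

Let $\bar K(t)\ge0$ be any scalar function. The propagator of $\phi$ is a contraction, so Duhamel's formula applied to $e^{-\frac12\int_0^t\bar K}\xi(t)$ gives

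$$\sqrt F\ \ge\ e^{-\frac12\int_0^T\bar K\,dt}-D-\frac12\int_0^T\|(K-\bar K)\xi\|\,dt. \tag{10}$$

In the first two steps we take $c_j=1$ and $\bar K=0$. Then $K$ is $\gamma+4\gamma_0$ times the total excitation number. Since $\gamma+4\gamma_0\le4g\varepsilon$,

$$\|K\xi\|\le4g\varepsilon\,(M_*+\|n\xi\|). \tag{11}$$

We call $g\int\|n\xi\|dt$ the *exposure* of a time interval.

The protocol begins by putting one reserved qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. This is a seed of size one. We describe $\xi$ separately on its two branches $\zeta=\pm1$, and combine the estimates by the triangle inequality.

### 4.1 First step: growth of the seed

This step consists of several rounds. At the start of a round the reference state is $|e_\zeta\rangle^{\otimes M}$ on the seed, with all other qubits in $|0\rangle$. Let $d$ be the least odd integer with $d\ge L$, and put

$$\alpha=L^2M^{1/8},\quad u=L^{-2},\quad \beta=\frac{\alpha}{\sqrt S},\quad e^{s_1}=\frac{\sqrt S}{\alpha^3},\quad e^{s_2}=\frac u\beta,\quad \delta=\beta e^{-s_1}=\frac{\alpha^4}S.$$

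We have $L^2\le\alpha\le N^{1/36+7/64}\le N^{1/7}$, and therefore $0<s_1,s_2\le\ln N$.

**Amplifying.** Apply in turn $U_{-s_1}$, the controlled rotation $R(\zeta\delta)$, and $U_{s_1+s_2}$. This is the squeezing-based amplification of [6, 11]. It takes a time at most $C(\ln N+\alpha^4/M)/(gN)\le C\Lambda/(gN)$.

Observe that

$$U_{s_1}R(\zeta\delta)U_{-s_1}=e^{-i\zeta\delta\,U_{s_1}S_yU_{s_1}^\dagger},\qquad R(\zeta\beta)=e^{-i\zeta\delta e^{s_1}S_y}.$$

We compare these by Duhamel's formula along $R(\theta)|\mathbf 0\rangle$, with $|\theta|\le\beta$. By (5) and (7),

$$\big\|R(\zeta\delta)U_{-s_1}|\mathbf 0\rangle-U_{-s_1}R(\zeta\beta)|\mathbf 0\rangle\big\|\le C\delta S^{-1/2}e^{3s_1}\alpha^3=C\alpha^{-2}. \tag{12}$$

Let $\xi$ follow the Hamiltonian evolution, except that after the controlled rotation it jumps from the first vector in (12) to the second. The register $A$ then ends in

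$$\chi_\zeta=U_{s_2}R(\zeta\beta)|\mathbf 0\rangle.$$

By (4), (6) and (7), the exposures of the three intervals are at most

$$\frac{Ce^{2s_1}}S=C\alpha^{-6},\qquad C\delta\,(e^{2s_1}+S\delta^2)\le C\alpha^{-2},\qquad \frac{C\alpha^2(e^{2s_1}+e^{2s_2})}S=C(\alpha^{-4}+u^2).$$

The second bound uses $\alpha^{14}\le N^2$. All three, and the defect (12), are at most $C/L$.

**Writing.** The operator $e^{i\pi n}$ exchanges $\chi_+$ with $\chi_-$ and reverses $S_x$. The mean of $S_x$ in $\chi_\zeta$ therefore has the form $\zeta\mu$. By (5) and (7),

$$\mu=e^{s_2}S\sin\beta+O(S^{-1/2}e^{3s_2}\alpha^3)=Su\,(1+O(u^2))\ge Su/2.$$

A spin coherent state has $\Delta=S$. So (8) bounds the variance of $S_x$ in $\chi_\zeta$ by $Se^{2s_2}=(Su/\alpha)^2$.

The operator $\Phi=\pi S_x/(2\mu)$ thus has mean $\zeta\pi/2$ and standard deviation at most $\pi/\alpha$. By Chebyshev's inequality, the part of $\chi_\zeta$ with $|\Phi-\zeta\pi/2|>\alpha^{-1/2}$ has norm at most $\pi\alpha^{-1/2}$. On the remaining part, $\zeta\sin\Phi>0$ and $|\cos\Phi|\le\alpha^{-1/2}$.

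Take a set $B$ of

$$M'=\min\{\lfloor\alpha^{d/8}\rfloor,\ M_*-M\}$$

unused reserved qubits, and apply $Q(\Phi)$ to all of them in parallel. Each factor $e^{\pm i\Phi\sigma_z/2}$ is produced by the writing Hamiltonian in time $\pi/(4g\mu)$. The total time is $t_w\le Cd/(gSu)\le CL^3/(gN)$.

This evolution conserves $S_x$. By (9), its result differs from $\chi_\zeta\otimes|e_\zeta\rangle^{\otimes M'}$ by at most

$$2\pi\alpha^{-1/2}+\sqrt2\,M'\alpha^{-d/4}\le C/L.$$

We let $\xi$ follow the evolution and then jump to this product vector.

To bound the exposure, note that $\|n\chi_\zeta\|\le C\alpha^2e^{2s_2}=CSu^2$. During the writing $\|[H,n]\|\le gM'S$, so $\|n\xi\|\le CSu^2+gM'St_w$. The exposure is therefore at most

$$C\left(du+\frac{M_*d^2}{Su^2}\right)\le C\left(L^{-1}+N^{-1/8}L^6\right)\le C/L.$$

**Undoing.** Apply the inverse of the amplification, controlled by the old seed, and let $\xi$ retrace its earlier path. The time, defect and exposure obey the same bounds as before. The reference state of $A$ is again $|\mathbf 0\rangle$, and the seed now has $M+M'$ qubits.

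**Number of rounds.** Until the seed reaches $M_*$, each round gives

$$M+M'\ge\alpha^{d/8}\ge L^{L/4}M^{L/64}.$$

After $i$ rounds, either $M=M_*$ or $\ln M\ge(L/64)^i$. For $L\ge64^2$ we have $(L/64)^{16}\ge L^8\ge\ln N$, so sixteen rounds suffice. The whole first step lasts at most $C\Lambda/(gN)$, and its defect and exposure are at most $C/L$.

### 4.2 Second step: squeezing and tilting

Put $\theta_0=N^{-1/8}$. Apply $U_{\ln\sin\theta_0}$, and then $R(\zeta\theta_0)$ controlled by the full seed. The rotation takes time $\theta_0/(gM_*)\le C/(gN)$, so the step lasts at most $C\ln N/(gN)$.

Here $\xi$ follows the Hamiltonian evolution, with no defect. By (6), $\|n\xi\|\le C(\theta_0^{-2}+S\theta_0^2)\le CN^{3/4}$. The exposure is at most $CN^{-1/4}\ln N\le C/L$.

### 4.3 Third step: separation of the branches

Apply $U_s$ for $0\le s\le\ln\cot(\theta_0/2)$. This takes at most $C\ln N/(gN)$. The reference path on $A$ is

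$$\eta(s)=R(\zeta\theta)\,U_{\ln\sin\theta}|\mathbf 0\rangle,\qquad \frac{d\theta}{ds}=\sin\theta,\qquad\theta(0)=\theta_0. \tag{13}$$

It ends at $\theta=\pi/2$, where the squeezing parameter vanishes and

$$\eta=\left(\frac{|0\rangle+\zeta|1\rangle}{\sqrt2}\right)^{\otimes2S}.$$

A Hadamard rotation on each qubit of $A$ then turns $\xi$ into exactly $|GHZ\rangle$.

To find the defect, use the identity

$$R(\zeta\theta)^\dagger G\,R(\zeta\theta)=\cos\theta\,G+\zeta\sin\theta\,S_y-\zeta\sin\theta\,\frac{\{n,S_y\}}{2S}.$$

Since $d(\ln\sin\theta)/ds=\cos\theta$, the first two terms generate precisely the motion (13). The third is bounded by (4) and (A1), which give

$$\Big\|\frac{d\eta}{ds}+iG\eta\Big\|\le\frac{C}{\sqrt S\,\sin^2\theta}.$$

Integrating with $ds=d\theta/\sin\theta$ gives a defect of at most $CS^{-1/2}\theta_0^{-2}\le CN^{-1/4}$.

In this step we choose $c_j=\cos\theta$ on $A$, keep $c_j=1$ on the seed, and take

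$$\bar K=\gamma S(1-\cos\theta)+2\gamma_0S\sin^2\theta.$$

Using $\sum_{j\in A}(\sigma_z^j-c)^2=2S(1-c)^2+4cn$, we obtain

$$K-\bar K=(\gamma+4\gamma_0)\,n_{\rm seed}+(\gamma+4\gamma_0\cos\theta)\,[n-S(1-\cos\theta)].$$

By (6), $\|(K-\bar K)\xi\|\le Cg\varepsilon(M_*+\sqrt N)\le Cg\varepsilon M_*$. Finally, $dt=d\theta/(2gS\sin\theta)$, so

$$\int\bar K\,dt=\frac1g\int_{\theta_0}^{\pi/2}\left(\frac\gamma2\tan\frac\theta2+\gamma_0\sin\theta\right)d\theta\le\varepsilon. \tag{14}$$

The size $S$ has cancelled from this integral.

We can now add up the three steps. We have $T\le C\Lambda/(gN)$ and $D\le C/L$. Also $gTM_*\le CL^8N^{-1/8}\le C/L$. With (11) and the exposure bounds, the last integral in (10) is at most $C\varepsilon/L$. Hence

$$F\ge e^{-\varepsilon}-C(1+\varepsilon)\Lambda^{-1/8},\qquad T\le\frac{C\Lambda}{gN}. \tag{15}$$

## 5 Limits on arbitrary protocols

For any state, let $\mathbf b_j$ be the Bloch vector of qubit $j$. Put $r_j=|\mathbf b_j|$ and $\ell_j=1-r_j^2$, and let $r$ and $\ell$ be their averages over $j$. Single-qubit rotations do not change these numbers, and

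$$1-r\le\ell\le1-r^2. \tag{16}$$

Appendix C proves that the contribution of any Hamiltonian (1) to $\dot r$ obeys

$$|\dot r|_H\le gN\ell+2g\sqrt{N\ell}. \tag{17}$$

Differential inequalities are understood almost everywhere. On the path (13) we have $r\simeq\cos\theta$ and $\dot r\simeq-gN\sin^2\theta$, which saturates the leading term.

### 5.1 Minimal error

Decay can purify a state as well as mix it, so a lower bound cannot simply count quantum jumps. We follow instead the largest eigenvalue $p$ of $\rho$. Put $y=2p-1$. When $y>0$ this eigenvalue is simple, and it is separated from the others by at least $y$. Let $\psi$ be its eigenvector, and let $\Pi=1-|\psi\rangle\langle\psi|$. In this subsection $r$ and $\ell$ refer to $\psi$.

**Loss of purity.** Define

$$V=\sum_j\left(\gamma\|\Pi a_j\psi\|^2+\gamma_0\|\Pi\sigma_z^j\psi\|^2\right).$$

Direct evaluation gives

$$\|\Pi a_j\psi\|^2=\frac{(1-b_{j,z})^2+\ell_j}4\ge\frac{1-r_j}2,\qquad \|\Pi\sigma_z^j\psi\|^2=1-b_{j,z}^2\ge\ell_j. \tag{18}$$

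With (16), this yields

$$V\ge N\left[\frac\gamma2(1-r)+\gamma_0\ell\right]\ge gN\ell\,f(r),\qquad f(r)=\frac1g\left[\frac\gamma{2(1+r)}+\gamma_0\right]. \tag{19}$$

Note that $\int_0^1f\,dr=\varepsilon$ and $f\le\frac32\varepsilon$.

Write $\rho=p|\psi\rangle\langle\psi|+\rho_\perp$. Equation (2) gives

$$\dot p=-pV+\sum_j\langle\psi|\,\gamma\,a_j\rho_\perp a_j^\dagger+\gamma_0\,\sigma_z^j\rho_\perp\sigma_z^j\,|\psi\rangle.$$

The dephasing part of the sum is at most $(1-p)\gamma_0\sum_j\|\Pi\sigma_z^j\psi\|^2$. The decay part is at most $(1-p)\gamma$ times the largest eigenvalue of the Gram matrix

$$\langle\psi|a_j\Pi a_k^\dagger|\psi\rangle=\langle\psi|a_k^\dagger\Pi a_j|\psi\rangle+\delta_{jk}b_{j,z}.$$

The first matrix on the right is positive, with trace $\sum_j\|\Pi a_j\psi\|^2$. The second has norm at most one. Therefore $\dot p\le-pV+(1-p)(V+\gamma)$, that is,

$$\dot y\le-2yV+\gamma(1-y). \tag{20}$$

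**Motion of the eigenvector.** Differentiating $\rho\psi=p\psi$ gives, with a suitable choice of phase,

$$\dot\psi=-iH\psi+w,\qquad w=(p-\rho)^{-1}\Pi\,(\mathcal D\rho)\,\psi\perp\psi.$$

The operator $\mathcal D\rho$ is Hermitian and traceless, with trace norm at most $2N(\gamma+\gamma_0)$. Hence $\|w\|\le N(\gamma+\gamma_0)/y$.

Since $w\perp\psi$, its contribution to $|\dot r_j|$ is at most $2\|w\|\sqrt{\ell_j}$. Now use (16), (17) and $\gamma+\gamma_0\le3g\varepsilon$. For $y\ge\frac12$ and $r<1$ we get

$$|\dot r|\le gN\ell\left(1+\frac\kappa{\sqrt{1-r}}\right),\qquad\kappa=\frac2{\sqrt N}+12\varepsilon. \tag{21}$$

**Integration.** Suppose $F>3/4$, so that $y(T)>\frac12$. Put $r_T=r(T)$ and $r_0=1-N^{-1/2}$, and assume first that $r_T<r_0$.

Let $(t_0,T]$ be the longest final interval on which $y>\frac12$ and $r<r_0$. On it, (19) gives $V\ge\gamma\sqrt N/2$, so (20) implies

$$\frac d{dt}\ln y\le-2(1-N^{-1/2})V\le0.$$

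Thus $y(t_0)>\frac12$. Since $r(0)=1$, it follows that $r(t_0)=r_0$. Equations (19) and (21) now give

$$\int_{t_0}^TV\,dt\ge\int_{r_T}^{r_0}\frac{f(r)\,dr}{1+\kappa/\sqrt{1-r}}\ge\varepsilon-\frac32\varepsilon\left(2\kappa+r_T+N^{-1/2}\right).$$

Consequently

$$\ln y(T)\le-2\varepsilon\left(1-9N^{-1/2}-36\varepsilon-\tfrac32r_T\right). \tag{22}$$

If $r_T\ge r_0$, the right side is nonnegative, so (22) holds in that case too.

Let $q=|\langle GHZ|\psi(T)\rangle|^2$. Then $F\le pq+(1-p)(1-q)$, or equivalently $2F-1\le y(T)(2q-1)$. All Bloch vectors of the GHZ state vanish, so $r_T\le2\sqrt{1-q}$. Hence $2q-1\le1-r_T^2/2\le e^{-r_T^2/2}$.

Combining this with (22) and $3\varepsilon r_T-r_T^2/2\le\frac92\varepsilon^2$, we find

$$2F-1\le e^{-2X},\qquad X=\varepsilon(1-9N^{-1/2}-39\varepsilon).$$

If $X>0$, this gives $1-F\ge X-X^2\ge X-\varepsilon^2$. Therefore

$$1-F\ge\varepsilon\left(1-\frac9{\sqrt N}-40\varepsilon\right). \tag{23}$$

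If $X\le0$ the inequality is trivial. It also holds when $F\le3/4$, because its right side never exceeds $1/160$.

### 5.2 Minimal time and thermal baths

We now allow an additional term $\gamma_\uparrow\sum_j\mathcal D[a_j^\dagger]$ in (2), with $\gamma_\uparrow\ge0$, and put $\Gamma=\gamma+\gamma_0+\gamma_\uparrow$.

Let $x=1-r$, computed this time from $\rho$ itself. The baths contribute at most $2\Gamma$ to $|\dot{\mathbf b}_j|$. Since $\ell\le2x$, inequality (17) gives

$$\dot x\le2gNx+2g\sqrt{2Nx}+2\Gamma\le3gNx+2(g+\Gamma),\qquad x(0)=0.$$

Fidelity cannot decrease under a partial trace, so $F\le\frac12(1+\sqrt{\ell_j})$ at time $T$. For $F>\frac12$ this implies $x(T)\ge(2F-1)^2/2$. Integrating,

$$T\ge\frac1{3gN}\ln\frac{3gN(2F-1)^2}{4(g+\Gamma)}. \tag{24}$$

The time bound known for isolated systems [6] thus persists with baths.

Next suppose $\gamma,\gamma_\uparrow>0$. The derivation of (20) applies equally to the operators $a_j^\dagger$, for which (18) holds with $b_{j,z}$ reversed. Including their terms in $V$, we have

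$$V\ge\frac N4\min_b\left[\gamma(1-b)^2+\gamma_\uparrow(1+b)^2\right]=N\nu,\qquad\nu=\frac{\gamma\gamma_\uparrow}{\gamma+\gamma_\uparrow}.$$

So $\dot y\le-2N\nu y+\gamma+\gamma_\uparrow$ whenever $y>0$. It follows that

$$2F-1\le y(T)\le e^{-2N\nu T}+\frac{\gamma+\gamma_\uparrow}{2N\nu}. \tag{25}$$

If $2F-1$ stayed above a positive constant along a sequence $N\to\infty$, then (24) would force $NT\to\infty$. This contradicts (25).

## 6 Results and conclusions

For the model (1)–(2) we have proved three results.

**(i) The error need not grow with $N$.** There are absolute constants $C$ and $N_0$ with the following property. For $N\ge N_0$ and $\ln N\le\Lambda\le N^{1/9}$, the protocol of section 4 has

$$T\le\frac{C\Lambda}{gN},\qquad F\ge e^{-\varepsilon}-C(1+\varepsilon)\Lambda^{-1/8}.$$

It uses no measurements and no extra qubits, and it does not depend on the bath rates. In particular, it produces genuine $N$-partite entanglement for all sufficiently large $N$ whenever $\varepsilon<\ln2$. For pure decay this condition is $\gamma<2g$.

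**(ii) The leading error and the order of the duration are optimal.** Every protocol, however long, obeys (23). Let $F_N^{\rm opt}$ be the supremum of $F$ over all protocols. Then

$$\varepsilon-40\varepsilon^2\ \le\ \liminf_{N\to\infty}\,(1-F_N^{\rm opt})\ \le\ \limsup_{N\to\infty}\,(1-F_N^{\rm opt})\ \le\ 1-e^{-\varepsilon}.$$

The minimal error for large $N$ is therefore

$$\frac{\ln2}{2}\,\frac\gamma g+\frac{\gamma_0}g+O(\varepsilon^2).$$

It should be compared with first-order errors of order $N\varepsilon$ for the schemes of [1–3] and $\varepsilon\ln N$ for that of [8]. With $\Lambda=\ln N$ it is reached in a time that is of optimal order by (24).

**(iii) Zero temperature is essential.** For fixed $\gamma,\gamma_\uparrow>0$, every sequence of protocols has $\limsup_{N\to\infty}F\le\frac12$.

Twisting directly from the ground state also helps for the three qubits of [1, 2], where no seed is needed. Let $|W'\rangle=(|011\rangle+|101\rangle+|110\rangle)/\sqrt3$. The twisting Hamiltonian on all three qubits produces

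$$\cos(\sqrt3\,gt)\,|000\rangle+\sin(\sqrt3\,gt)\,|W'\rangle.$$

At $t=\pi/(3\sqrt3\,g)$ this is the GHZ state in the $x$ basis. A related two-level reduction was used for time-optimal control in [12].

To first order in the rates, the error of an exact protocol is $\int V\,dt$ along its ideal trajectory. Here $\mathbf b_j=(1-\frac43\sin^2\sqrt3gt)\,\hat{\mathbf z}$. In the entangling step of [1, 2], which lasts $\pi/2(g-\tilde g)$, the Bloch vectors are equatorial with length $\cos^2(g-\tilde g)t$. By (18), the two errors are respectively

$$\left(\frac\pi{3\sqrt3}-\frac14\right)\frac\gamma g+\left(\frac{2\pi}{3\sqrt3}-\frac14\right)\frac{\gamma_0}g\qquad\text{and}\qquad\frac{39\pi}{64}\,\frac\gamma{g-\tilde g}+\frac{3\pi}2\,\frac{\gamma_0}{g-\tilde g}.$$

For the value $\tilde g=0.1g$ used in [2], the first is more than five times smaller. We do not claim that it is optimal for $N=3$.

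Some limitations remain. Result (i) is asymptotic, and its constants are far too large to give predictions for present devices. For an isolated system with $\Lambda=\ln N$, our error bound vanishes more slowly than that of [8]. The protocol needs switchable couplings that create pairs of excitations, as do those of [6, 8], and we have not obtained (i) with the coupling of [1, 2] alone. Finally, the lower bounds concern Hamiltonian control of the $N$ qubits themselves. They do not cover extra qubits, feedback or engineered dissipation [13].

## Appendix A

Let $|m\rangle$ be the symmetric state of $A$ with $m$ excitations, and let $S_\pm=S_x\pm iS_y$. Then $S_+|m\rangle=\sqrt{m(2S-m+1)}\,|m-1\rangle$. If $S_\perp$ denotes $S_x$ or $S_y$, it follows that

$$\|S_\perp\phi\|\le C\sqrt S\,|\phi|_1,\qquad\|\{n,S_\perp\}\phi\|\le C\sqrt S\,|\phi|_3. \tag{A1}$$

**Proof of (4).** We have $G=(S_+^2-S_-^2)/(4iS)$. It couples only $m$ and $m+2$, with $|G_{m+2,m}|\le(m+2)/2$. Let $c_m$ be the components of $U_s\phi$, and put $\mu_k=|U_s\phi|_k^2$ and $\mu_0=\|\phi\|^2$. Then

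$$\left|\frac{d\mu_k}{ds}\right|\le\sum_m\left[(m+3)^k-(m+1)^k\right]\frac{m+2}2\left(|c_m|^2+|c_{m+2}|^2\right).$$

The coefficient in this sum is at most $k(m+3)^k$. Hence

$$\left|\frac{d\mu_k}{ds}\right|\le k\sum_m\left[(m+3)^k+(m+1)^k\right]|c_m|^2\le2k\mu_k+C\mu_{k-1}.$$

Since $\mu_0$ is constant, induction on $k$ gives $\mu_k(s)\le Ce^{2k|s|}\mu_k(0)$.

**Proof of (5).** The spin commutation relations give

$$i[G,S_x]=\frac{\{S_x,S_z\}}{2S},\qquad i[G,S_y]=-\frac{\{S_y,S_z\}}{2S},\qquad i[G,S_z]=\frac{S_y^2-S_x^2}S. \tag{A2}$$

Substituting $S_z=S-n$ in the first relation and integrating,

$$U_s^\dagger S_xU_s-e^sS_x=-\frac1{2S}\int_0^se^{s-s'}\,U_{s'}^\dagger\{n,S_x\}U_{s'}\,ds'.$$

By (A1) and (4), this operator maps $\phi$ to a vector of norm at most $CS^{-1/2}|\phi|_3\int_0^se^{s+2s'}ds'$. This gives the first half of (5). The second half follows in the same way from the second relation, with $U_{-s}$ in place of $U_s$.

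**Proof of (6) and (7).** For (6), apply

$$R(\theta)^\dagger nR(\theta)=S(1-\cos\theta)+n\cos\theta+S_x\sin\theta$$

to $U_s|\mathbf 0\rangle$, and use (A1) and (4). For (7), note that in the state $R(\theta)|\mathbf 0\rangle$ the number $n$ is binomial, with mean $2S\sin^2(\theta/2)\le\alpha^2/2$.

**Proof of (8).** Let $\mathbf v=\langle\mathbf S\rangle$, and let $\Sigma\ge0$ be the symmetrized covariance matrix of $\mathbf S$. Then $\Delta=\mathrm{Tr}\,\Sigma=S(S+1)-|\mathbf v|^2$. When (A2) is inserted, the terms cubic in $\mathbf v$ cancel and leave

$$\frac{d\Delta}{ds}=-\frac2S\,\mathbf v\cdot(\Sigma_{xz},\,-\Sigma_{yz},\,\Sigma_{yy}-\Sigma_{xx}).$$

For a unit vector $\mathbf e$, the vector $(e_xe_z,-e_ye_z,e_y^2-e_x^2)$ has length at most one. Diagonalizing $\Sigma$ and using $|\mathbf v|\le S$, we get $|d\Delta/ds|\le2\Delta$.

## Appendix B

The following is a standard construction from the theory of composite pulses and quantum signal processing [14, 15]. We include it for completeness.

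Put $q=(1-\sin\Phi)/2$, and consider the majority polynomial

$$P(\Phi)=\sum_{m>d/2}\binom dm q^m(1-q)^{d-m}.$$

If $\sin\Phi>0$, then $P\le2^d[q(1-q)]^{d/2}=|\cos\Phi|^d$. If $\sin\Phi<0$, the same bound holds for $1-P$.

Both $P$ and $1-P$ are nonnegative trigonometric polynomials of degree at most $d$. By the Fejér–Riesz theorem, each is the squared modulus of a polynomial of degree at most $d$ in $z=e^{i\Phi}$. So there is a $\mathbb C^2$-valued polynomial $v(z)=\sum_{m=0}^dv_mz^m$, of unit norm on $|z|=1$, with $|\langle1|v\rangle|^2=P$.

The highest Fourier coefficient of $\|v\|^2$ vanishes, so $v_0^\dagger v_d=0$. Choose a unitary $E_d$ such that $E_d^\dagger v_0$ is a multiple of $|0\rangle$ and $E_d^\dagger v_d$ is a multiple of $|1\rangle$. Then $\mathrm{diag}(1,z^{-1})E_d^\dagger v$ is a unit-norm polynomial of degree at most $d-1$. Repeating this, we obtain

$$W(\Phi)=E_de^{-i\Phi\sigma_z/2}E_{d-1}\cdots e^{-i\Phi\sigma_z/2}E_0,\qquad|\langle1|W|0\rangle|^2=P.$$

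Thus $W^\dagger\sigma_zW=\mathbf e\cdot\boldsymbol\sigma$ for a unit vector $\mathbf e$ with $e_z=1-2P$. When $\zeta\sin\Phi>0$ we have $|\mathbf e-\zeta\hat{\mathbf z}|\le2|\cos\Phi|^{d/2}$, and therefore

$$\left\|W^\dagger e^{-i\pi\sigma_z/4}W-e^{-i\zeta\pi\sigma_z/4}\right\|\le\sqrt2\,|\cos\Phi|^{d/2}.$$

Let $\mathsf H$ be the Hadamard rotation. The two vectors $e^{-i\zeta\pi\sigma_z/4}\mathsf H|0\rangle$ are orthonormal, so a fixed unitary $E$ maps them to $|e_\zeta\rangle$. The product $Q=EW^\dagger e^{-i\pi\sigma_z/4}W\mathsf H$ satisfies (9).

## Appendix C

Inequality (17) is a many-qubit counterpart of the two-qubit entangling rates studied in [16]. Let $\Sigma_{jk}$ be the $3\times3$ matrix with entries $\langle\sigma_a^j\sigma_b^k\rangle-\langle\sigma_a^j\rangle\langle\sigma_b^k\rangle$. Let $\mathcal C_{jk}$ be the concurrence of the pair, that is, the least average concurrence over its pure-state decompositions [17]. We first show that the trace norm of $\Sigma_{jk}$ satisfies

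$$\|\Sigma_{jk}\|_1\le2\mathcal C_{jk}+\tfrac12(\ell_j+\ell_k). \tag{C1}$$

In its Schmidt basis, a pure pair with concurrence $\mathcal C$ has $\Sigma_{jk}=\mathrm{diag}(\mathcal C,-\mathcal C,\mathcal C^2)$ and $\ell_j=\ell_k=\mathcal C^2$. So (C1) is an equality for pure states.

For a mixed pair, take an optimal decomposition. Denote its members by primes and the average over them by $\mathbb E$. Then

$$\Sigma_{jk}=\mathbb E\,\Sigma'_{jk}+\mathbb E\,(\mathbf b_j'-\mathbf b_j)(\mathbf b_k'-\mathbf b_k)^T.$$

The first term has trace norm at most $2\mathcal C_{jk}+\frac12\mathbb E(\ell_j'+\ell_k')$. The second has trace norm at most

$$\tfrac12\,\mathbb E\left(|\mathbf b_j'-\mathbf b_j|^2+|\mathbf b_k'-\mathbf b_k|^2\right)=\tfrac12(\ell_j+\ell_k)-\tfrac12\,\mathbb E(\ell_j'+\ell_k').$$

Adding the two bounds proves (C1).

Now let $\mathbf e=\mathbf b_j/r_j$. At almost every time with $r_j=0$ we have $\dot r_j=0$, so such times can be ignored. With $J_{kj}=J_{jk}^T$, the Hamiltonian contribution to $\dot r_j$ is

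$$2\Big\langle\Big(\mathbf h_j+\sum_{k\ne j}J_{jk}\boldsymbol\sigma^k\Big)\cdot(\boldsymbol\sigma^j\times\mathbf e)\Big\rangle.$$

Since $\langle\boldsymbol\sigma^j\times\mathbf e\rangle=0$, the local field drops out and only covariances remain. Using $\|J_{jk}\|\le g/2$, we get $|\dot r_j|_H\le g\sum_{k\ne j}\|\Sigma_{jk}\|_1$.

The monogamy theorem of Osborne and Verstraete [18] gives, for every state of $N$ qubits,

$$\sum_{k\ne j}\mathcal C_{jk}^2\le4\det\rho_j=\ell_j,$$

where $\rho_j$ is the reduced state of qubit $j$. Hence $\sum_{k\ne j}\mathcal C_{jk}\le\sqrt{N\ell_j}$. Inserting (C1), averaging over $j$ and using the concavity of the square root gives (17).

## References

[1] A. Galiautdinov and J. M. Martinis, Phys. Rev. A **78**, 010305(R) (2008).

[2] S. Spilla, R. Migliore, M. Scala and A. Napoli, *GHZ state generation of three Josephson qubits in presence of bosonic baths*, arXiv:1310.5593.

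[3] K. Mølmer and A. Sørensen, Phys. Rev. Lett. **82**, 1835 (1999).

[4] P. Gauthier, *Superconducting GHZ states beyond 100 qubits without post-selection*, arXiv:2612.37127.

[5] X. Zhang, Z. Hu and Y.-C. Liu, *Fast generation of GHZ-like states using collective-spin XYZ model*, arXiv:2311.04560.

[6] C. Yin, *Fast and accurate Greenberger–Horne–Zeilinger encoding using all-to-all interactions*, arXiv:2406.10336.

[7] C. Yin, *Fast quantum computation with all-to-all Hamiltonians*, arXiv:2509.25345.

[8] L. Shou, T. C. Mooney, T. Upadhyaya and A. V. Gorshkov, *Fast GHZ encoding with $1-o(1)$ fidelity*, arXiv:2608.26241.

[9] M. Roth *et al.*, Phys. Rev. A **96**, 062323 (2017).

[10] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[11] E. Davis, G. Bentsen and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016).

[12] R. Fisher, H. Yuan, A. Spörl and S. Glaser, *Time-optimal generation of cluster states*, arXiv:0903.4066.

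[13] F. Reiter, D. Reeb and A. S. Sørensen, Phys. Rev. Lett. **117**, 040501 (2016).

[14] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[15] J. Haah, Quantum **3**, 190 (2019).

[16] W. Dür, G. Vidal, J. I. Cirac, N. Linden and S. Popescu, Phys. Rev. Lett. **87**, 137901 (2001).

[17] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[18] T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006).
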